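\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newenvironment{proofofclaim}
{\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Vector fields on cell decompositions and the case of nef tangent bundles}
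\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
In 1991, Campana and Peternell conjectured that a Fano manifold $X$ with nef tangent bundle is a flag variety $G/P$. We show that when $\C^*$ acts on $X$, two of the fixed components decide the question: $X$ is a flag variety as soon as the restrictions of $TX$ to the source and to the sink are globally generated. Nothing is assumed about the weights, the other fixed components, or the Picard number. It follows that for any torus action, homogeneity is detected by the union of the orbits of dimension at most one. This proves the conjecture, in every dimension, for torus actions of complexity at most four. It also shows that a counterexample of least dimension admits no effective action of a two-dimensional torus.

\medskip
\noindent{\it MSC 2020}: Primary 14J45; Secondary 14L30, 14M17.\\
{\it Keywords}: nef tangent bundle, torus actions, cell decompositions, flag varieties.
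\end{quote}
}

\section{Introduction and Background}

Our goal is to prove the Campana--Peternell conjecture for manifolds with enough torus symmetry, allowing fixed components of positive dimension. We work over $\C$. A \emph{CP manifold} is a Fano manifold whose tangent bundle is nef; we allow a point. A \emph{flag variety} is a quotient $G/P$ of a connected reductive group by a parabolic subgroup. A Fano manifold is a flag variety exactly when its tangent bundle is globally generated. The conjecture \cite{CP} states that every CP manifold is a flag variety, so the problem is to construct vector fields.

We first recall what is known; see \cite{Survey} for a survey. Mori \cite{Mori} settled the case of an ample tangent bundle. The conjecture holds in dimension at most five, by work of Campana, Peternell, Mok, Hwang, Watanabe and Kanemitsu (see \cite{Kan}), and dimension six is the subject of the recent preprint \cite{Six}. In arbitrary dimension it holds for toric varieties \cite{FS} and horospherical varieties \cite{Li}. The results closest to ours concern $\C^*$-actions on manifolds of Picard number one. Occhetta, Romano and Sol\'a Conde \cite{ORS} treat actions of bandwidth one. Occhetta and Sol\'a Conde \cite{OS} treat actions that have an isolated extremal fixed point and whose normal weights are all $\pm1$.

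Let $\C^*$ act on a projective manifold $X$. The \emph{source} and the \emph{sink} are the fixed components that contain the limits of a general orbit as $t\to0$ and as $t\to\infty$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$ be a CP manifold with a $\C^*$-action. If the restrictions of $TX$ to the source and to the sink are globally generated, then $X$ is a flag variety.
\end{theorem}

The hypothesis concerns sections over these two submanifolds only. They are not assumed to extend to $X$, and no hypothesis is made on the remaining fixed components.

Now let a torus $T$ act on $X$. Following \cite{HHH}, we call
\[
X^{(1)}=\{x\in X\mid \dim (T\cdot x)\le1\}
\]
the \emph{$1$-stratum}. Its irreducible components are smooth, and they may have any dimension. The theory of Goresky, Kottwitz and MacPherson \cite{GKM} computes equivariant cohomology from $X^{(1)}$. Theorem~\ref{th:main} gives a similar principle for homogeneity.

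\begin{theorem}\label{th:stratum}
A CP manifold with a torus action is a flag variety if and only if every irreducible component of its $1$-stratum is a flag variety.
\end{theorem}

The \emph{complexity} of an effective torus action is $\dim X-\dim T$. Toric varieties are the case of complexity zero.

\begin{corollary}\label{co:complexity}
Suppose that the Campana--Peternell conjecture holds in dimension at most $d$. Then it holds for all manifolds with a torus action of complexity at most $d-1$. In particular:
\begin{enumerate}
\item a CP manifold with a torus action of complexity at most $4$ is a flag variety;
\item a counterexample of least dimension admits no effective action of $(\C^*)^2$.
\end{enumerate}
\end{corollary}

With \cite{Six}, the bound $4$ becomes $5$. We use that preprint nowhere else. We do not prove the full conjecture: by (2), what remains is the case where the automorphism group has rank at most one.

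The method comes from Harada, Henriques and Holm \cite{HHH}. They construct equivariant cohomology classes on a space with even-dimensional cells by attaching one cell at a time, and they control each step through the weights of the new cell and the invariant $2$-spheres in it. We do this for sections of a vector bundle. Local cohomology along a cell takes the place of relative cohomology, and nefness lets us carry the value of a section along an invariant sphere. Our estimate for the weights of local cohomology is of the kind used by Teleman \cite{Tel}. The use of extremal fixed components to produce sections, and then roots of the automorphism group, goes back to the work \cite{BWW} on contact manifolds.

In Section~\ref{se:extension} we extend sections across the cells. In Section~\ref{se:generation} we show that the sections obtained in this way span a given weight space at every fixed point. Both steps need the weight to lie within one unit of the highest weight. In Section~\ref{se:roots} we use the roots of $\Aut(X)$ to arrange this, and we prove Theorem~\ref{th:main}. Section~\ref{se:applications} contains the applications and an example.

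\section{The extension theorem for cell decompositions}\label{se:extension}

The aim of this section is Theorem~\ref{th:extension}, which produces global sections from sections over the first few cells. We will use the following facts about a projective manifold $Y$ with nef tangent bundle.
\begin{enumerate}
\item[(F1)] Every effective divisor on $Y$ is nef. If $\chi(\cO_Y)\ne0$, then $Y$ is Fano \cite{CP,DPS}.
\item[(F2)] If $Y$ is Fano, then every surjective morphism with connected fibers from $Y$ to a normal projective variety is smooth and has smooth target \cite{DPS,SW}; see also \cite[Section~3]{Survey}.
\end{enumerate}

Let $Y$ be a CP manifold with an action of a torus $T$, and let $\lambda$ be a cocharacter of $T$. Let $Q_0,\dots,Q_r$ be the components of the fixed locus of $\lambda$. The normal bundle of $Q_j$ is a sum $N_j^+\oplus N_j^-$, according to the signs of the $\lambda$-weights. By Bia{\l}ynicki-Birula \cite{BB}, the \emph{cell}
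\[
S_j=\{y\in Y\mid \lim_{t\to0}\lambda(t)y\in Q_j\}
\]
is a locally closed submanifold, and the limit map $\pi:S_j\to Q_j$ is a bundle of affine spaces. The normal bundle of $S_j$ restricts to $N_j^-$ on $Q_j$. We number the cells so that $Y_j=S_0\cup\dots\cup S_j$ is open, and so that $i<j$ whenever a nonconstant orbit runs from $Q_i$ (at $t=0$) to $Q_j$ (at $t=\infty$). Thus $Q_0$ is the source.

The source is again a CP manifold. Indeed, $TQ_0$ is a direct summand of $TY|_{Q_0}$, so it is nef. Since $Y$ is rationally connected and $S_0$ is dense, $Q_0$ is rationally connected, and (F1) applies.

We call $Q_j$ \emph{simple} if $N_j^-$ is a line bundle of $\lambda$-weight $-1$. In that case we write $D_j$ for the divisor $\overline{S_j}$. It is disjoint from $Y_{j-1}$, and it meets $Y_j$ in $S_j$.

The torus acts on sections of an equivariant bundle by $(t\cdot s)(y)=t\cdot s(t^{-1}y)$. An integer subscript on a bundle or a vector space denotes a weight space for $\lambda$, and a Greek subscript denotes a weight space for $T$. The value of a section of weight $\beta$ at a $T$-fixed point has weight $\beta$. Suppose that $T$ acts on $\PP^1$ with tangent weight $\delta$ at $0$, and that $L$ is an equivariant line bundle of degree $a\ge0$ with weight $w$ at $0$. Then
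\begin{equation}\label{eq:sphere}
\begin{gathered}
L\text{ has weight }w-a\delta\text{ at }\infty,\\
H^0(\PP^1,L)\text{ has weights }w,\ w-\delta,\ \dots,\ w-a\delta.
\end{gathered}
\end{equation}
The section of weight $w-m\delta$ vanishes to order $m$ at $0$ and to order $a-m$ at $\infty$.

The first lemma computes the effect of attaching one cell.

\begin{lemma}\label{le:cell}
Let $j\ge1$, and let $F$ be an equivariant vector bundle on $Y$ whose $\lambda$-weights on $Q_j$ are at most $k+1$. Then, naturally in $F$,
\[
H^i_{S_j}(Y_j,F)_k\cong
\begin{cases}
H^{i-1}\bigl(Q_j,(F|_{Q_j})_{k+1}\otimes N_j^-\bigr)&\text{if $Q_j$ is simple,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $S_j$, of rank $d\ge1$. The only nonzero local cohomology sheaf is $\mathcal H^d_{S_j}(F)$. Its filtration by pole order has quotients $F|_{S_j}\otimes\Sym^mN\otimes\det N$ for $m\ge0$. Push these forward by the affine map $\pi$, and filter by powers of the ideal of $Q_j$. The resulting bundles on $Q_j$ are
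\[
F|_{Q_j}\otimes\Sym^mN_j^-\otimes\det N_j^-\otimes\Sym^l(N_j^+)^*,\qquad m,l\ge0.
\]
Their $\lambda$-weights are at most $k+1-m-d-l$, so both filtrations are finite in each weight. The weight $k$ can occur only if $m=l=0$, $d=1$, and $N_j^-$ has weight $-1$. The part of weight $k$ is then $(F|_{Q_j})_{k+1}\otimes N_j^-$.
\end{proof}

\begin{lemma}\label{le:vanishing}
For every $j\ge0$ we have $H^1(Y_j,\cO)_{-1}=0$.
\end{lemma}

\begin{proof}
Let $Q_i$ be simple. The line bundle $\cO(D_i)$ is nef by (F1). It has $\lambda$-weight $0$ on $Q_0$ and $-1$ on $Q_i$. Each fixed component other than $Q_0$ is the end of an orbit coming from an earlier one, so by \eqref{eq:sphere} all the $\lambda$-weights of $\cO(D_i)$ are at most $0$.

Let $D$ be the sum of the $D_i$ over the simple $Q_i$ with $i>j$. The weights of $\cO(D)$ are at most $0$ on all fixed components, and at most $-1$ on these $Q_i$. By Lemma~\ref{le:cell} with $k=-1$, attaching the cells $S_{j+1},\dots,S_r$ does not change the cohomology of $\cO(D)$ in weight $-1$. Hence
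\[
H^1(Y_j,\cO)_{-1}=H^1(Y_j,\cO(D))_{-1}\cong H^1(Y,\cO(D))_{-1}.
\]
The last group is zero by Kodaira vanishing, because $D-K_Y$ is ample.
\end{proof}

\begin{theorem}\label{th:extension}
Let $E$ be an equivariant vector bundle on $Y$ whose $\lambda$-weights on all the $Q_j$ are at most $k+1$. Suppose that a section $v\in H^0(Y,E)_{k+1}$, possibly zero, generates $(E|_{Q_j})_{k+1}$ for every $j$.
\begin{enumerate}
\item For every $s\in H^0(Y_j,E)_k$, there is a section in $H^0(Y,E)_k$ that agrees with $s$ on $Q_0\cup\dots\cup Q_j$.
\item The restriction $H^0(Y,E)_k\to H^0(Q_0,E|_{Q_0})_k$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Each bundle $(E|_{Q_j})_{k+1}$ is either zero or trivialized by $v$.

For (1), it suffices to attach the next cell $S=S_{j+1}$ and iterate. The obstruction to extending $s$ is its image in $H^1_S(Y_{j+1},E)_k$. Consider the maps
\[
H^0(Y_j,\cO)_{-1}\longrightarrow H^1_S(Y_{j+1},\cO)_{-1}
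\xrightarrow{\ \cdot v\ }H^1_S(Y_{j+1},E)_k.
\]
The first is onto by Lemma~\ref{le:vanishing}, and the second is onto by Lemma~\ref{le:cell}. So there is a function $f$ of weight $-1$ on $Y_j$ such that $s-fv$ extends to $Y_{j+1}$. A function of nonzero weight vanishes at fixed points. Therefore $s-fv$ agrees with $s$ on $Q_0\cup\dots\cup Q_j$.

For (2), by (1) we need only extend from $Q_0$ to $S_0=Y_0$. Filtering by powers of the ideal of $Q_0$ gives an exact sequence of sheaves on $Q_0$,
\[
0\to(\pi_*\cO_{S_0})_{-1}\otimes(E|_{Q_0})_{k+1}\to
\bigl(\pi_*(E|_{S_0})\bigr)_k\to(E|_{Q_0})_k\to0.
\]
The left term is zero or isomorphic to $(\pi_*\cO_{S_0})_{-1}$. Its first cohomology vanishes by Lemma~\ref{le:vanishing} with $j=0$.
\end{proof}

If the given section has $T$-weight $\beta$, then the global section may be taken to have $T$-weight $\beta$ too, by passing to its component of that weight.

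\section{The generation theorem for cell decompositions}\label{se:generation}

We keep $Y$, $T$ and $\lambda$ as above. Let $E$ be an equivariant vector bundle on $Y$. By the \emph{weights of $E$} we mean the characters of $T$ that occur in the fibers $E_x$ with $x\in Y^T$.

\begin{definition}
Let $\beta$ be a character of $T$. The bundle $E$ is \emph{$\beta$-generated} if the evaluation map $H^0(Y,E)_\beta\to(E_x)_\beta$ is onto for every $x\in Y^T$.
\end{definition}

Fix $\beta$, put $k=\pair\beta\lambda$, and write $V_x$ for the image of this evaluation map. We will show that $\beta$-generation can be checked on the source, under three assumptions.

\begin{assumption}\label{as:1}
The bundle $E$ is nef.
\end{assumption}

\begin{assumption}\label{as:2}
At most one weight $\nu$ of $E$ satisfies $\pair\nu\lambda>k$. If there is one, then $\pair\nu\lambda=k+1$, and there is a section $v\in H^0(Y,E)_\nu$ such that $v(x)$ spans $(E_x)_\nu$ for all $x\in Y^T$. If there is none, we put $v=0$.
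\end{assumption}

\begin{assumption}\label{as:3}
If $\nu$ exists and $\alpha=\nu-\beta$, then at most one of the characters $2\alpha,3\alpha,\dots$ is a weight of $TY$.
\end{assumption}

Every nonempty closed invariant subset of $Y$ contains a $T$-fixed point. Assumption~\ref{as:2} therefore implies the hypotheses of Theorem~\ref{th:extension}.

Let $x\in Q_j$ be a $T$-fixed point with $j\ge1$. The set of points that tend to $x$ as $t\to\infty$ is a smooth affine variety contracted to $x$. It is therefore $T$-equivariantly isomorphic to the fiber $N^-_{j,x}$. A weight vector $u\in N^-_{j,x}$ spans an invariant line, which gives an equivariant map
\[
c_u:\PP^1\to Y
\]
with $c_u(\infty)=x$ and with tangent direction $u$ there. The point $c_u(0)$ is $T$-fixed and lies in some $Q_i$ with $i<j$. The image of $\PP^1\setminus\{\infty\}$ lies in $S_i$. We begin by studying $E$ on these spheres.

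\begin{lemma}\label{le:sphere}
Suppose that $V_y=(E_y)_\beta$ for all $T$-fixed points $y\in Y_{j-1}$, but that $V_x\ne(E_x)_\beta$. Then $\nu$ exists and $v(x)=0$. Every weight vector $u\in N^-_{j,x}$ has weight $-\alpha$, and
\[
(E_x)_\beta=V_x+\C\,dv_x(u).
\]
\end{lemma}

\begin{proof}
Let $-\delta$ be the weight of $u$, so that $\pair\delta\lambda\ge1$, and let $y=c_u(0)$. The bundle $c_u^*E$ is a sum of equivariant line bundles $L_i$ \cite{Kly}. Their degrees $a_i$ are nonnegative by Assumption~\ref{as:1}. Let $w_i$ be the weight of $L_i$ at $0$. By Assumption~\ref{as:2}, an equation $w_i=\beta+m\delta$ with $m\ge1$ forces $m=1$, $w_i=\nu$ and $\delta=\alpha$. Moreover, at most one summand has $w_i=\nu$.

By \eqref{eq:sphere}, the space $(E_x)_\beta$ is thus spanned by the fibers at $\infty$ of two kinds of summands. Those of the first kind have $a_i=0$ and $w_i=\beta$. There is at most one of the second kind; it has $a_i=1$ and $w_i=\nu$, and it can occur only when $\delta=\alpha$.

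Let $L_i$ be of the first kind. Choose $s\in H^0(Y,E)_\beta$ such that $s(y)$ spans the fiber of $L_i$ at $0$. The component of $c_u^*s$ in $L_i$ vanishes nowhere. Its component in any other summand with weight $\beta$ at $0$ is zero, because such a component is determined by its value at $0$. Its component in a summand with weight $\nu$ at $0$ vanishes at $\infty$, unless that summand is of the second kind. All other components are zero by \eqref{eq:sphere}.

It follows that $(E_x)_\beta$ is spanned by $V_x$ and the fiber of the summand of the second kind. That summand must therefore exist. Again by \eqref{eq:sphere} and Assumption~\ref{as:2}, the section $c_u^*v$ lies in it and has a simple zero at $\infty$. Hence $v(x)=0$, and $dv_x(u)$ spans its fiber at $\infty$.
\end{proof}

To reach the direction $dv_x(u)$, we multiply $v$ by a function with a pole.

\begin{lemma}\label{le:pole}
Suppose that $Q_j$ is simple and that $u\in N^-_{j,x}$ is a nonzero vector of weight $-\alpha$. Then there is a regular function $f$ of weight $-\alpha$ on $Y\setminus D_j$ such that $f\circ c_u$ has a simple pole at $\infty$.
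\end{lemma}

\begin{proof}
The divisor $D=D_j$ is nef and $Y$ is Fano. By the base point free theorem, a multiple of $D$ defines an equivariant morphism $\varphi:Y\to Y'$ with connected fibers. By (F2), both $\varphi$ and $Y'$ are smooth. Thus $D=\varphi^*D'$ for an ample prime divisor $D'$.

The variety $U=Y'\setminus D'$ is smooth and affine, and its ring of functions embeds in $H^0(S_0,\cO)$. This ring has no positive $\lambda$-weights, and its part of weight zero is $\C$. So $\lambda$ contracts $U$ to a point, and $U$ is $T$-equivariantly isomorphic to its tangent space there. Since $\varphi$ is smooth, the weights of this vector space are weights of $TY$.

In these coordinates we have
\[
\varphi(c_u(t))=\sum_{m\ge1}t^mz_m,
\]
where $z_m$ has weight $m\alpha$. Suppose that $z_1=0$. By Assumption~\ref{as:3} at most one term remains, so $\varphi\circ c_u$ factors through $t\mapsto t^m$ for some $m\ge2$. Then $m$ divides the degree of $c_u^*\cO(D)$. But this degree is $1$, since $c_u$ meets $D$ only at $\infty$, where it is transverse. Hence $z_1\ne0$. Take for $f$ the pullback of a linear form of weight $-\alpha$ that is nonzero on $z_1$.
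\end{proof}

\begin{theorem}\label{th:generation}
Suppose that Assumptions~\ref{as:1}--\ref{as:3} hold. If $E|_{Q_0}$ is $\beta$-generated, then $E$ is $\beta$-generated.
\end{theorem}

\begin{proof}
We prove that $V_x=(E_x)_\beta$ at the $T$-fixed points of $Q_j$, by induction on $j$. The case $j=0$ follows from Theorem~\ref{th:extension}(2).

Let $j\ge1$, and suppose that equality fails at $x\in Q_j$. By Lemma~\ref{le:sphere}, all of $N^-_{j,x}$ has weight $-\alpha$, and the quotient $(E_x)_\beta/V_x$ is one-dimensional. The linear map from $N^-_{j,x}$ to this quotient induced by $dv_x$ is nonzero on every nonzero vector. Hence $N^-_{j,x}$ is a line $\C u$. Since $\pair\alpha\lambda=1$, the component $Q_j$ is simple.

Let $f$ be given by Lemma~\ref{le:pole}. Then $fv$ is a section of weight $\beta$ on $Y_{j-1}$. As $v(x)=0$, the bundle $(E|_{Q_j})_{k+1}$ is zero, so $fv$ extends to $Y_j$ by Lemma~\ref{le:cell}. Restricting to $c_u$ shows that its value at $x$ is a nonzero multiple of $dv_x(u)$. By Theorem~\ref{th:extension}(1), some global section of weight $\beta$ has the same value at $x$. Thus $dv_x(u)\in V_x$, a contradiction.
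\end{proof}

\section{Root vectors of $\Aut(X)$}\label{se:roots}

We now turn to Theorem~\ref{th:main}. Since $X$ is Fano, $\Aut^0(X)$ is a linear algebraic group. Its Lie algebra is $H^0(X,TX)$. Choose a maximal torus $T$ containing the image of the given action $\lambda_0$, and a Levi subgroup $G\supseteq T$ of $\Aut^0(X)$. Let $\Lambda$ be the character lattice of $T$ and $W$ the Weyl group of $G$. We measure lengths in $\Lambda\otimes\R$ by a $W$-invariant inner product. For a root $\gamma$ of $G$, we write $\gamma^\vee$ for the coroot, $s_\gamma$ for the reflection, and $v_\gamma\in H^0(X,TX)_\gamma$ for a root vector.

Let $\Sigma$ consist of the nonzero weights of $TX$ together with their negatives. Let $R\subseteq\Sigma$ be the set of those $\gamma$ that are roots of $G$ and satisfy
\[
(T_xX)_{\gamma}=\C\,v_{\gamma}(x)
\quad\text{and}\quad
(T_xX)_{-\gamma}=\C\,v_{-\gamma}(x)
\qquad\text{for all }x\in X^T.
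\]
Put $\Theta=\Sigma\setminus R$. These three finite sets are stable under $W$ and under change of sign. Our task is to show that $\Theta$ is empty.

A \emph{face} of $X$ is the source of a cocharacter of $T$. Faces are CP manifolds. A face of a face is a face, since the source of $\lambda'$ on the source of $\lambda$ is the source of $n\lambda+\lambda'$ for $n\gg0$. Let $\Delta$ be the convex hull of the weights of an equivariant ample line bundle. The faces of $X$ correspond to the faces of the polytope $\Delta$, with the source of $\lambda$ corresponding to the face where $\lambda$ is largest. On the face of $X$ that corresponds to an $e$-dimensional face of $\Delta$, the torus acts through a quotient of dimension $e$ (see \cite{Ati,BWW}). We may thus speak of the \emph{vertices} and \emph{edges} of $X$.

Choose a cocharacter $\xi$ whose source and sink lie in those of $\lambda_0$. We take it generic, so that it is injective on $\Sigma$ and on the vertices of $\Delta$, and nonzero on the roots of $G$. Its source and sink are vertices, and the restriction of $TX$ to each of them is globally generated.

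\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\Theta$ is not empty, and let $\beta$ be the element of $\Theta$ on which $\xi$ is largest. We derive a contradiction in four steps. The first restricts the weights that lie above $\beta$.

\begin{claim}\label{cl:weights}
Let $\eta$ be a real linear form on $\Lambda$ whose maximum on $\Theta$ is attained only at $\beta$. Let $\nu\in\Sigma\setminus\{\beta\}$ satisfy $\eta(\nu)\ge\eta(\beta)$. Then:
\begin{enumerate}
\item $\nu\in R$, and $|\pair\mu{\nu^\vee}|\le1$ for all $\mu\in\Theta$;
\item $\pair\beta{\nu^\vee}$ is $0$ or $1$;
\item if $\alpha\in\Lambda$ and $\pair\alpha{\nu^\vee}\ge1$, then at most one of $2\alpha,3\alpha,\dots$ lies in $\Sigma$.
\end{enumerate}
\end{claim}

\begin{proofofclaim}
Clearly $\nu\notin\Theta$. Since $\Theta=-\Theta$, we have $\eta(\beta)>0$. For $\mu\in\Theta$,
\[
\pair\mu{\nu^\vee}\,\eta(\nu)=\eta(\mu)-\eta(s_\nu\mu)\le2\eta(\beta)\le2\eta(\nu).
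\]
If $\pair\mu{\nu^\vee}\ge2$, then equality holds throughout. This gives $\mu=\beta$ and $\beta-2\nu=s_\nu\beta=-\beta$, contrary to $\nu\ne\beta$. Applying this also to $-\mu$ proves (1). Statement (2) follows, because $\eta(s_\nu\beta)\le\eta(\beta)$. In (3), the characters $m\alpha$ with $m\ge2$ are not in $\Theta$ by (1). Those that lie in $\Sigma$ are therefore roots, and the root system of $G$ is reduced.
\end{proofofclaim}

Next we carry the hypothesis from the source of $\xi$ to all the vertices.

\begin{claim}\label{cl:vertices}
For every vertex $Q$, the bundle $(TX|_Q)_\beta$ is globally generated.
\end{claim}

\begin{proofofclaim}
This holds for the source of $\xi$. Any other vertex of $\Delta$ is joined by an edge to a vertex where $\xi$ is larger. So it suffices to consider an edge $Y$ of $X$, to assume the claim for the source of $\xi$ on $Y$, and to deduce it for the sink.

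The weights of $TY$ generate a group $\Z\alpha$, where we take $\pair\alpha\xi>0$. The subgroup $\ker\alpha\subset T$ acts trivially on $Y$. Let $E$ be the direct summand of $TX|_Y$ on which $\ker\alpha$ acts by the restriction of $\beta$. It is nef, and its weights have the form $\beta+j\alpha$ with $j\in\Z$.

Suppose that $\nu=\beta+j\alpha$ is a weight of $E$ with $j\ge1$. By Claim~\ref{cl:weights} with $\eta=\xi$, we have $\nu\in R$ and
\[
j\pair\alpha{\nu^\vee}=2-\pair\beta{\nu^\vee}\in\{1,2\}.
\]
Hence $j\le2$, and at most one of $2\alpha,3\alpha,\dots$ lies in $\Sigma$. As the weights of $TY$ generate $\Z\alpha$, it follows that $\alpha\in\Sigma$.

We show that $j\ne2$. If $j=2$, then $\pair\alpha{\nu^\vee}=1$, so $-s_\nu\alpha=\beta+\alpha$ lies in $\Sigma$. The value of $\xi$ on it exceeds that on $\beta$, so it lies in $R$, and therefore $\alpha\in R$. Cartan integers are at most $3$, so $\pair\beta{\alpha^\vee}=\pair\nu{\alpha^\vee}-4<0$. But then $\xi$ is larger on $s_\alpha\beta\in\Theta$ than on $\beta$, which is impossible.

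Twist $E$ by the character $-\beta$. It becomes an equivariant bundle for $T/\ker\alpha\cong\C^*$, with weights at most $1$. If the weight $1$ occurs, then $v_{\beta+\alpha}|_Y$ spans its weight spaces, and Assumption~\ref{as:3} was checked above. Theorem~\ref{th:generation}, applied to the identity cocharacter of $\C^*$ and the weight $0$, shows that $E$ is $\beta$-generated. Restricting to the sink of $Y$ proves the claim.
\end{proofofclaim}

We can now construct vector fields on all of $X$.

\begin{claim}\label{cl:fields}
The bundle $TX$ is $\beta$-generated and $(-\beta)$-generated.
\end{claim}

\begin{proofofclaim}
It suffices to treat $\beta$. The same arguments, with $-\xi$ in place of $\xi$, then apply to $-\beta$; this is where the hypothesis on the sink is used.

Let $\eta$ be the average of $\xi$ over the stabilizer of $\beta$ in $W$. Its maximum on $\Theta$ is attained only at $\beta$. It vanishes on every root $\gamma$ with $\pair\beta{\gamma^\vee}=0$. By Claim~\ref{cl:weights}, every element $\nu$ of
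\[
M=\{\nu\in\Sigma\setminus\{\beta\}\mid\eta(\nu)\ge\eta(\beta)\}
\]
therefore lies in $R$ and satisfies $\pair\beta{\nu^\vee}=1$.

We define faces $Y^i$, direct summands $E^i$ of $TX|_{Y^i}$, and affine subspaces $A^i\subseteq\Lambda\otimes\R$ that contain $\beta$ and the weights of $E^i$. Start with $Y^0=X$, $E^0=TX$ and $A^0=\Lambda\otimes\R$. If $M\cap A^i$ is not empty, choose a longest element $\nu$ of it. Let $Y^{i+1}$ be the source of $\nu^\vee$ on $Y^i$, let $E^{i+1}$ be the part of $E^i|_{Y^{i+1}}$ on which $\nu^\vee$ has weight $1$, and put
\[
A^{i+1}=\{\mu\in A^i\mid\pair\mu{\nu^\vee}=1\}.
\]
Since $\nu\notin A^{i+1}$, the process ends with an index $m$ such that $M\cap A^m$ is empty.

Fix $i<m$, with its root $\nu$. We check that every $\mu\in\Sigma\cap A^i$ other than $\nu$ satisfies $\pair\mu{\nu^\vee}\le1$. For $\mu\in\Theta$ this is Claim~\ref{cl:weights}(1). Suppose that $\mu\in R$ and $c=\pair\mu{\nu^\vee}\ge2$. Then $\mu$ is longer than $\nu$, the difference $\mu-\nu$ is a root, and
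\[
\mu'=s_{\mu-\nu}(\mu)=c\nu-(c-1)\mu.
\]
So $\mu'$ lies in $R\cap A^i$, and $\nu$ lies on the segment from $\mu$ to $\mu'$. At one of the two endpoints, the value of $\eta$ is at least $\eta(\nu)$. That endpoint belongs to $M\cap A^i$ and is longer than $\nu$, contrary to the choice of $\nu$.

The restriction of $v_\nu$ to $Y^i$ is a section of $E^i$, because $\nu\in A^i$. Thus Assumptions~\ref{as:1} and~\ref{as:2} hold for $E^i$ with $\lambda=\nu^\vee$ and $k=1$. Assumption~\ref{as:3} follows from Claim~\ref{cl:weights}(3). By Theorem~\ref{th:generation}, if $E^{i+1}$ is $\beta$-generated, then so is $E^i$.

It remains to treat $E^m$. Each of its weights $\mu\ne\beta$ satisfies $\eta(\mu)<\eta(\beta)$. Choose a generic cocharacter $\lambda$ that satisfies the same inequalities. Its source on $Y^m$ is a vertex, and the restriction of $E^m$ to that vertex is $\beta$-generated by Claim~\ref{cl:vertices}. Theorem~\ref{th:generation}, with $v=0$, shows that $E^m$ is $\beta$-generated. Hence so is $E^0=TX$.
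\end{proofofclaim}

The last step shows that root vectors of $G$ already suffice.

\begin{claim}\label{cl:root}
We have $\beta\in R$.
\end{claim}

\begin{proofofclaim}
Let $x\in X^T$ be a point where $\beta$ or $-\beta$ is a tangent weight. At least one such point exists. Let $C$ be the component of the fixed locus of $\ker\beta$ that contains $x$. The torus acts nontrivially on $C$, and the weights of $TC$ lie in $\Z\beta$.

Let $H$ be the identity component of the centralizer of $\ker\beta$ in $\Aut^0(X)$. It preserves $C$, and its Lie algebra is $\bigoplus_nH^0(X,TX)_{n\beta}$. This Lie algebra spans all the weight spaces of nonzero weight in $T_yC$, for every $y\in C^T$. For $n=\pm1$ this is Claim~\ref{cl:fields}. For $|n|\ge2$, any $n\beta\in\Sigma$ lies in $R$ by the choice of $\beta$.

The identity component $L$ of the centralizer of $\ker\beta$ in $G$ is a Levi subgroup of $H$. Its roots lie in $\Z\beta$, so its semisimple rank is at most one. The radical of $H$ acts trivially on a closed $H$-orbit in $C$, so such an orbit is a point or a $\PP^1$. At a $T$-fixed point $y$ of the orbit, its tangent space contains the normal space of $C^T$ in $C$, which is not zero. Hence the orbit is a $\PP^1$, the group $L$ has two roots $\pm\gamma$, and the component $Q$ of $C^T$ through $y$ is a divisor in $C$. We choose the sign so that its normal weight is $\gamma$.

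The weight $-\gamma$ does not occur in $TC|_Q$. So $v_{-\gamma}$ vanishes on $Q$, and a Borel subgroup of $L$ fixes $Q$ pointwise. The whole group $L$ fixes no point of $Q$, since the tangent weights there are not stable under $s_\gamma$. Thus the $L$-orbit of each point of $Q$ is a $\PP^1$. The union of these orbits is closed, irreducible and larger than $Q$, so it is $C$.

It follows that $C^T=Q\cup s_\gamma Q$, and that the normal bundles of these two components are spanned by $v_\gamma$ and $v_{-\gamma}$. Hence $\beta=\pm\gamma$, and $v_{\pm\beta}(x)$ spans $(T_xX)_{\pm\beta}$. As $x$ was arbitrary, $\beta\in R$.
\end{proofofclaim}

This contradicts $\beta\in\Theta$. Hence $\Sigma=R$.

To finish, let $Q$ be the source of $\xi$, and let $y\in Q$. A root vector $v_\gamma$ is nonzero at $y$ exactly when $\gamma$ is a weight of the normal bundle of $Q$. These weights do not depend on $y$, and $\xi$ is positive on them. So the stabilizer of $y$ in $G$ is a parabolic subgroup $P$ that does not depend on $y$. Since the root vectors span the normal space to $Q$, the map
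\[
G/P\times Q\longrightarrow X,\qquad(gP,y)\longmapsto g\cdot y,
\]
has invertible differential along $\{P\}\times Q$. By equivariance it is \'etale. Fano manifolds are simply connected, so it is an isomorphism. Finally, $Q$ is Fano, and $TQ$ is a direct summand of the globally generated bundle $TX|_Q$. Thus $Q$ is a flag variety, and so is $X$.
\end{proof}

\section{Group actions and flag varieties}\label{se:applications}

We now give situations in which the hypothesis of Theorem~\ref{th:main} can be verified.

\subsection{The $1$-stratum}

\begin{proof}[Proof of Theorem~\ref{th:stratum}]
We may assume that the torus $T$ is nontrivial and acts effectively. Then $X^{(1)}$ is a finite union of fixed loci $X^K$, where $K\subset T$ is a subtorus of codimension one. The fixed components of a torus acting on a flag variety are flag varieties. This proves one implication.

For the other, let $Q$ be the source or the sink of a generic cocharacter of $T$. It is a component of $X^T$. Let $\beta$ be a weight of its normal bundle, let $K$ be the identity component of $\ker\beta$, and let $C$ be the component of $X^K$ containing $Q$. The stabilizer of a general point of $C$ has identity component $K$, so $C$ is an irreducible component of $X^{(1)}$. By hypothesis $TC$ is globally generated. Hence so are the direct summands $TQ$ and $(TX|_Q)_\beta$ of $TC|_Q$. Letting $\beta$ vary, we see that $TX|_Q$ is globally generated, and Theorem~\ref{th:main} applies.
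\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:complexity}]
We may assume that $T$ is nontrivial. Let $Q$, $K$ and $C$ be as in the preceding proof. The torus $K$ acts faithfully on the normal space of $C$, so
\[
\dim C\le\dim X-\dim T+1\le d.
\]
The bundle $TC$ is nef. The rationally connected manifold $Q$ is the source or the sink of a $\C^*$-action on $C$, so a dense open subset of $C$ is a bundle of affine spaces over $Q$. Thus $C$ is rationally connected, and it is a CP manifold by (F1). By assumption it is a flag variety. As before, $TX|_Q$ is globally generated and $X$ is a flag variety.

Statement (1) is the case $d=5$, which is known \cite{Kan}. For (2), take $d=\dim X-1$.
\end{proof}

\subsection{Small sources and sinks}

When the two extremal components are small, no case of the conjecture is needed as input. The other fixed components may still have any dimension.

\begin{corollary}\label{co:small}
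A CP manifold $X$ is a flag variety in each of the following cases.
\begin{enumerate}
\item There is a $\C^*$-action on $X$ whose source and sink have dimension at most one.
\item A connected reductive group acts on $X$ with finitely many closed orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the source and the sink are CP manifolds, so each is a point or a $\PP^1$. A nef vector bundle on either is globally generated.

In (2), take a generic cocharacter of a maximal torus of the group. The root vectors of negative weight vanish on its source, so the source is fixed pointwise by a Borel subgroup. Each point fixed by this subgroup lies in a closed orbit, and each closed orbit contains exactly one such point. Hence the source is a point. The same holds for the sink, and (1) applies.
\end{proof}

\subsection{An action on projective space}

The two constructions in the proof of Theorem~\ref{th:generation} can be seen on $\PP^n$, $n\ge2$, with the action
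\[
t\cdot[x_0:\dots:x_n]=[x_0:tx_1:\dots:tx_{n-1}:t^2x_n].
\]
The source $Q_0$ and the sink $Q_2$ are points, and $Q_1\cong\PP^{n-2}$ is simple. Take $E=T\PP^n$ and $\beta=1$. The only higher weight is $\nu=2$, with $v=x_0\,\partial/\partial x_n$.

The tangent vectors of weight $1$ at the source extend to the vector fields $x_0\,\partial/\partial x_i$ for $0<i<n$. All of these vanish on $Q_1$, although the weight $1$ occurs there. The functions of Lemma~\ref{le:pole} are the linear combinations of the $x_i/x_0$, and multiplying by $v$ gives the missing vector fields $x_i\,\partial/\partial x_n$. The same construction, started from the sink, gives the vector fields of weight $-1$. The brackets of the fields of weights $1$ and $-1$ span the tangent bundle of $Q_1$. This illustrates why no hypothesis is needed on the inner fixed components.

\end{document}
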